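# Partial representations of Hopf algebras beyond the pointed case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves Neto, Alves and Batista decomposed the partial Hopf algebra $H_{par}$ into matrix algebras when $H$ is pointed with finitely many grouplikes. We prove such a decomposition for every Hopf algebra whose coradical is a finite-dimensional Hopf subalgebra, over any field. The key step is that $H_{par}$ satisfies a polynomial identity whenever $\dim H<\infty$. We also deduce the conjecture of Alves, Batista and Vercruysse in characteristic zero: if $H$ is semisimple, then $H_{par}$ is finite-dimensional and semisimple. The conjecture fails in characteristic 2. Finally, we give generators and relations for all blocks of the pointed decomposition when $H$ is generated by grouplikes and skew-primitives.

## 1. Introduction

Let $H$ be a Hopf algebra over a field $k$. Its partial representations are the representations of an algebra $H_{par}$, introduced in [ABV1].

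### Previous results

Suppose $H$ is pointed with finite group of grouplikes $G$. The main theorem of [AAB] is

$$H_{par}\cong\prod_X \mathrm{Mat}_{|X|/|G_X|}\big(H_{par}P_{G_X}\big).\tag{1}$$

Here $X$ runs over the nonempty subsets of $G$ up to left translation, $G_X$ is the stabilizer of $X$, and $P_L$ is a central idempotent attached to a subgroup $L$. This extends the cases of group algebras [DEP] and cocommutative Hopf algebras [FHN]. The blocks $H_{par}P_L$ are left in [AAB] to case-by-case computation, which is carried out for group algebras and for two Hopf algebras of dimension 8.

Much less is known when the coradical is not a group algebra. Alves, Batista and Vercruysse conjectured that $H_{par}$ is finite-dimensional and semisimple whenever $H$ is [ABV2, Conjecture 2.8]; see also [BHV1]. This was checked by computer for the function algebras on $S_3$, $D_8$ and $Q_8$ in [BHSV], which also proposes a construction of all finite-dimensional simple partial comodules. Recent work classifies one-dimensional partial actions in dimension 8 [CDHM]. I know of no earlier general finiteness theorem or analogue of (1) in this setting.

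### New results

Let $K$ be a finite-dimensional Hopf algebra. An algebra $E$ in the category of left-left Yetter–Drinfeld (YD) modules over $K$ is *braided commutative* if $ab=(a_{-1}\triangleright b)a_0$ for all $a,b\in E$. Its coinvariant elements are then central.

Let $\mathcal P(K)$ be the set of isomorphism classes of pairs $(E,p)$ such that:

- $E$ is a braided commutative YD algebra whose only YD ideals are $0$ and $E$;
- $p$ is a nonzero coinvariant idempotent, and $K\triangleright p$ generates the algebra $E$.

These pairs take the place of the subsets $X$ in (1).

**Theorem A.** *Let $H$ be a Hopf algebra, over any field, whose coradical $K$ is a finite-dimensional Hopf subalgebra. Then $\mathcal P(K)$ is finite, every $E$ occurring in it is finite-dimensional, and*

$$H_{par}\cong\prod_{(E,p)\in\mathcal P(K)}\mathrm{Mat}_{n(p)}(C_E),\qquad n(p)=\frac{\dim pE}{\gcd_q \dim qE}.$$

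*Here $q$ runs over the coinvariant idempotents of $E$. The algebra $C_E$ depends only on $H$ and $E$, not on $p$. For $K=kG$ this is the decomposition (1).*

Thus the index set and the matrix sizes depend only on the coradical. As in (1), zero factors are allowed. None occurs if there is a Hopf algebra projection $H\to K$.

Theorem A rests on the following finiteness theorem.

**Theorem B.** *Let $H$ be any Hopf algebra of finite dimension $d$.*

1. *$H_{par}$ is left and right Noetherian and satisfies a polynomial identity (PI).*
2. *If $k$ is algebraically closed and $d>1$, every simple partial $H$-module has dimension at most $d-1$.*
3. *If $H$ is cosemisimple, then $H_{par}$ is finite-dimensional.*
4. *If $H$ is semisimple and cosemisimple, then $H_{par}$ is semisimple.*

*In particular, [ABV2, Conjecture 2.8] holds in characteristic zero.*

The bound $d-1$ is attained by group algebras: take $|X|=|G|-1$ in (1).

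**Theorem C**, stated in Section 6, presents every block $H_{par}P_L$ by generators and relations when $H$ is generated by $G$ and skew-primitives. It gives closed formulas for all the rank one Hopf algebras of [KR] in characteristic zero.

Section 7 computes $(k^\Gamma)_{par}$ for every finite group $\Gamma$, over an algebraically closed field of characteristic zero. It also disproves the completeness conjecture of [BHSV], and [ABV2, Conjecture 2.8] in characteristic 2. I do not decide whether $H_{par}$ is finite-dimensional for semisimple Hopf algebras that are not cosemisimple.

## 2. Conventions and quoted results

We write $\Delta h=h_1\otimes h_2$ and $\delta a=a_{-1}\otimes a_0$. An *$H$-ideal* is an $H$-stable two-sided ideal. All Hopf algebras considered have bijective antipode. In Theorem A this follows from [M, Lemma 5.2.10], applied to $\mathrm{id}:H^{cop}\to H$.

If $\dim H=d<\infty$, the YD modules form the tensor category of modules over the Drinfeld double, a Hopf algebra of dimension $d^2$.

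**(F1)** [ABV1, Theorems 4.8 and 4.12]. Let $A_{par}$ be the algebra with generators $\epsilon_h$, linear in $h\in H$, and relations

$$\epsilon_1=1,\qquad \epsilon_{h_1}\epsilon_{h_2}=\epsilon_h,\qquad \epsilon_{h_1}\epsilon_{h_2h'}=\epsilon_{h_1h'}\epsilon_{h_2}.$$

It carries the partial action $h\cdot(\epsilon_{x}\cdots\epsilon_{y})=\epsilon_{h_1x}\cdots\epsilon_{h_my}\epsilon_{h_{m+1}}$ on products of $m$ generators. The algebra $H_{par}$ is isomorphic to the partial smash product. This is the span of the elements $a(h_1\cdot1)\otimes h_2$ in $A_{par}\otimes H$, with product $(a\otimes h)(b\otimes h')=a(h_1\cdot b)\otimes h_2h'$.

**(F2)** [Ro, Chapter 6]. A finitely generated PI algebra has only finite-dimensional simple modules (Amitsur–Procesi). Its Jacobson radical is nilpotent (Razmyslov–Kemer–Braun), and matrix algebras over it are PI. Every nonzero ideal of a semiprime PI algebra contains a nonzero central element (Rowen).

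**(F3)** (Skryabin). Let $D$ be a finite-dimensional Hopf algebra and $B$ a finite-dimensional $D$-module algebra.

- (a) If $B$ has no nonzero nilpotent $D$-ideal, it is a finite product of $D$-simple algebras [Sk2].
- (b) If $B$ is $D$-simple and $M$ is a finite-dimensional $B\#D$-module, then $M^{\oplus r}$ is free over $B$ for some $r\ge1$ [Sk1].
- (c) If $D$ is cosemisimple, the Jacobson radical $J(B)$ is $D$-stable [Sk2].

**(F4)** (Larson–Radford, see [Ra]; Etingof–Gelaki [EG]). In characteristic zero, a semisimple Hopf algebra is cosemisimple. In any characteristic, a semisimple and cosemisimple Hopf algebra satisfies $S^2=\mathrm{id}$, and its integral $\Lambda$ with $\varepsilon(\Lambda)=1$ is cocommutative.

## 3. The free module algebra on a central idempotent

Write $z_h$ for the generators of the tensor algebra $T(H)$. It is a YD algebra via

$$h\triangleright z_{h'}=z_{hh'},\qquad \delta(z_h)=h_1S(h_3)\otimes z_{h_2}.$$

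The element $z=z_1$ is coinvariant. Hence the commutators $zz_{h'}-z_{h'}z$ span a subcomodule, and so does $z^2-z$. The submodule generated by a subcomodule is a YD submodule. Therefore

$$\mathcal R(H)=T(H)/(z_{h_1}z_{h_2h'}-z_{h_1h'}z_{h_2}),\qquad \mathcal B(H)=\mathcal R(H)/(z_{h_1}z_{h_2}-z_h)$$

are YD algebras. The algebra $\mathcal R=\mathcal R(H)$ is connected graded, and $z$ is central in it. The image $e$ of $z$ in $\mathcal B=\mathcal B(H)$ is a central idempotent.

A central element $y$ of an $H$-module algebra $B$ determines a unique morphism of $H$-module algebras $\phi_y:\mathcal R\to B$ with $z\mapsto y$. If $y$ is idempotent, $\phi_y$ factors through $\mathcal B$.

**Lemma 1.** $H_{par}\cong e(\mathcal B\#H)e$.

*Proof.* The algebra $e\mathcal B\cong\mathcal B/(1-e)$ has the presentation of $A_{par}$ in (F1), and the partial action becomes $h\cdot a=e(h\triangleright a)$. For $a\in e\mathcal B$ we have $(a\#h)e=a(h_1\cdot1)\#h_2$. So $e(\mathcal B\#H)e$ is the partial smash product, with the same multiplication. ∎

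Let $y$ be an element of an $H$-equivariant $B$-bimodule, and suppose $y$ commutes with $B$. Then for $b\in B$,

$$(h\triangleright y)b=h_1\triangleright\big(y\,(S(h_2)\triangleright b)\big)=h_1\triangleright\big((S(h_2)\triangleright b)\,y\big)=(h_1S(h_3)\triangleright b)(h_2\triangleright y).\tag{2}$$

**Lemma 2.** *Let $y\in B$ be central and put $\phi=\phi_y$. For $a\in\mathcal R$ and $b\in B$,*

$$\phi(a)b=(a_{-1}\triangleright b)\phi(a_0),\qquad b\phi(a)=\phi(a_0)(S^{-1}(a_{-1})\triangleright b).$$

*Consequently:*

1. *$\mathcal R$ and $\mathcal B$ are braided commutative.*
2. *If $y$ is idempotent, $\phi$ maps the coinvariants of $\mathcal B$ into the centre of $B$.*
3. *If $\phi$ is onto, then $BV=VB$ for every $H$-submodule $V\subseteq B$, and the $H$-invariants of $B$ are central.*

*Proof.* For $a=z_h$ the first formula is (2). If it holds for $a$ and $a'$ and all $b$, it holds for $aa'$. The second formula follows from the first because $h_2S^{-1}(h_1)=\varepsilon(h)1$. The three consequences are immediate from the formulas. ∎

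A braided commutative YD algebra attached to $A_{par}$ also appears in [BHV2]. Property 3 is familiar from the theory of quantum commutative algebras [CW].

## 4. Proof of Theorem B

In this section $\dim H=d<\infty$.

### 4.1. A polynomial identity

**Proposition 3.** *$\mathcal R$ is PI.*

*Proof.* We count multilinear maps, in the spirit of Regev's codimension argument. Let $\mathcal D\subseteq\mathrm{End}_k(\mathcal R)$ be the image of the Drinfeld double, so $\dim\mathcal D\le d^2$. By braided commutativity there are $u_j,v_j\in\mathcal D$ such that

$$ab=\sum_j u_j(b)\,v_j(a)\qquad\text{for all }a,b\in\mathcal R.\tag{3}$$

Let $W_m$ be the span of the multilinear maps $(b_1,\dots,b_m)\mapsto w_1(b_1)\cdots w_m(b_m)$ with $w_i\in\mathcal D$. Then $\dim W_m\le d^{2m}$.

Since $\mathcal D$ is an algebra, (3) shows that $W_m$ is stable under interchanging two adjacent arguments. So it contains all $m!$ maps $b_{\sigma(1)}\cdots b_{\sigma(m)}$, $\sigma\in S_m$. When $m!>d^{2m}$ these are linearly dependent, which gives a polynomial identity. ∎

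Let $B$ be any quotient $H$-module algebra of $\mathcal R$. Then $B\#H$ is a free right $B$-module of rank $d$, so it embeds in $\mathrm{Mat}_d(B)$. Thus $B$ and $B\#H$ are finitely generated PI algebras. By Lemma 1, $H_{par}$ is PI.

For a primitive ideal $\mathfrak p$ of $B$, put $\mathfrak p_H=\{b: H\triangleright b\subseteq\mathfrak p\}$. This is the largest $H$-ideal contained in $\mathfrak p$. It is the kernel of the natural map $B\to\mathrm{Hom}_k(H,B/\mathfrak p)$, so it has finite codimension by (F2).

The quotient $B/\mathfrak p_H$ is $H$-prime, hence $H$-simple by (F3a). By Lemma 2(3), its $H$-stable left ideals are two-sided. Therefore

$$B/\mathfrak p_H\ \text{ is a simple } B\#H\text{-module}.\tag{4}$$

### 4.2. The Noetherian property

We show that $\mathcal R$ is left Noetherian. The same proof works on the right. This gives part 1, because $\mathcal B\#H$ is a finite $\mathcal B$-module on each side and corners of Noetherian rings are Noetherian.

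Suppose $\mathcal R$ is not left Noetherian, and consider the graded $H$-ideals $I$ for which $\mathcal R/I$ is not left Noetherian. A connected graded left Noetherian algebra is finitely presented, since $\mathrm{Tor}_1(k,k)$ and $\mathrm{Tor}_2(k,k)$ are finite-dimensional. So if the union of a chain of such ideals had Noetherian quotient, it would be finitely generated and would belong to the chain, which is absurd.

Zorn's lemma therefore gives a maximal such $I$. Put $B=\mathcal R/I$. Every quotient of $B$ by a nonzero graded $H$-ideal is left Noetherian.

We claim that $B$ has no nonzero nilpotent $H$-ideal. Otherwise it has one of square zero, and passing to leading terms we may assume that it is graded. Let $V$ be a nonzero homogeneous component of it. Then $BV=VB$ is a graded $H$-ideal of square zero. It is a finitely generated module over the left Noetherian ring $B/BV$. So $B$ is left Noetherian, a contradiction.

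The $H$-ideal $\bigcap_{\mathfrak p}\mathfrak p_H$ lies in $J(B)$, which is nilpotent, so it is zero. Let $T$ be the image of $B\#H$ in $\mathrm{End}_k(B)$. By (4), $T$ has the faithful semisimple module $\bigoplus_{\mathfrak p}B/\mathfrak p_H$. Thus $T$ is a semiprime PI algebra.

Let $B_+\neq0$ be the positive-degree part of $B$. By (F2), the image of $B_+\#H$ in $T$ contains a central element $c\ne0$. Since $c$ commutes with $B$ and $H$, it is right multiplication by the nonzero invariant $c(1)\in B_+$.

A nonzero homogeneous component $y$ of $c(1)$ is invariant, hence central by Lemma 2(3), and $B/yB$ is left Noetherian. A connected graded algebra is left Noetherian if its quotient by a homogeneous central element of positive degree is [ATV, Lemma 8.2]. So $B$ is left Noetherian. This contradiction proves part 1.

### 4.3. Simple modules

By Lemma 1, a simple $H_{par}$-module has the form $eM$ for a simple $\mathcal B\#H$-module $M$. By (F2), $M$ is finite-dimensional. Its annihilator in $\mathcal B$ is an $H$-ideal; let $B$ be the quotient.

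Every nonzero $H$-ideal $I$ of $B$ satisfies $IM=M$, so $B$ is $H$-prime. As in (4), $B$ is a simple $B\#H$-module. Burnside's theorem, applied to $B$ and to $M$, gives

$$(\dim B)^2\le d\dim B,\qquad (\dim M)^2\le d\dim B.$$

Hence $\dim B\le d$ and $\dim M\le d$. If $eM\ne M$, then $\dim eM\le d-1$. If $eM=M$, then $e=1$ in $B$, so $B=k$ and $\dim M\le\sqrt d<d$. This proves part 2.

### 4.4. Finite dimension

**Proposition 4.** *If $H$ is cosemisimple, then $\mathcal B$ is finite-dimensional.*

*Proof.* Filter $\mathcal B$ by degree in the $z_h$. The associated graded algebra is a quotient of the graded $H$-module algebra $B=\mathcal R/(z_{h_1}z_{h_2})$, in which $z^2=0$. It suffices to show that $\dim B<\infty$.

Let $\mathfrak p$ be a primitive ideal of $B$. In the finite-dimensional algebra $B/\mathfrak p_H$, the element $z$ is central and nilpotent, so it lies in the radical. By (F3c), so does every $z_h=h\triangleright z$. Hence $B_+\subseteq\mathfrak p$.

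Thus $B_+\subseteq J(B)$, which is nilpotent by (F2). Since $B$ is finitely generated, it is finite-dimensional. ∎

Together with Lemma 1, this proves part 3.

### 4.5. Semisimplicity

**Proposition 5.** *If $H$ is semisimple and cosemisimple, then $\mathcal B$ is semisimple.*

*Proof.* The hypotheses survive field extension and the conclusion descends, so we may assume that $k$ is algebraically closed. By Proposition 4 and (F3c), $B=\mathcal B/J(\mathcal B)^2$ is a finite-dimensional $H$-module algebra. Its radical $J$ is $H$-stable and has square zero. We must show that $J=0$.

We first split $B\to\bar B=B/J$ equivariantly, as in [SV]. By (F4),

$$\Lambda_1S(\Lambda_3)\otimes\Lambda_2=\Lambda_2S(\Lambda_1)\otimes\Lambda_3=1\otimes\Lambda.$$

Let $\sigma\in\bar B\otimes\bar B$ be a separability element. By (2), $\Lambda\triangleright\sigma=\sum x_i\otimes y_i$ commutes with $\bar B$. So it is an $H$-invariant separability element.

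Choose an $H$-linear section $s:\bar B\to B$, and define $J$-valued maps

$$c(a,b)=s(a)s(b)-s(ab),\qquad u(a)=\sum_i x_i\,c(y_i,a).$$

Both are $H$-linear. The Hochschild cocycle identity for $c$ gives $au(b)-u(ab)+u(a)b=c(a,b)$. Hence $s'=s-u$ is an $H$-linear multiplicative section.

Commuting idempotents $f,f'$ satisfy $(f-f')^3=f-f'$, so they are equal if their difference is nilpotent. Therefore $s'(1)=1$ and, since $e$ is central, $s'(\bar e)=e$. So $s'(\bar B)$ is an $H$-stable subalgebra containing $e$. It must be all of $B$, and $J=0$. ∎

Now $\mathcal B\#H$ is semisimple by [M, Theorem 7.4.2], and so is its corner $H_{par}$. This proves part 4. The statement in characteristic zero follows from (F4). ∎

## 5. Proof of Theorem A

Let $H$ and $K$ be as in Theorem A, and let $D$ be the Drinfeld double of $K$. Since $K$ is cosemisimple, $\mathcal B(K)$ is finite-dimensional by Proposition 4.

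### Step 1. Decomposing $\mathcal B(K)$

In Steps 1 and 2 we also allow the pair $(k,0)$. For any pair $(E,p)$, the map $\phi_p:\mathcal B(K)\to E$ is onto, and it is colinear because $p$ is coinvariant. So $\mathfrak m_p=\ker\phi_p$ is a maximal YD ideal. Conversely, a maximal YD ideal $\mathfrak m$ gives the pair $(\mathcal B(K)/\mathfrak m,e)$. Thus isomorphism classes of pairs correspond bijectively to maximal YD ideals. In particular, each $E$ is finite-dimensional.

Apply (F3a), for $D$, to the quotient of $\mathcal B(K)$ by its largest nilpotent YD ideal. It shows that there are finitely many $\mathfrak m_p$ and that their intersection is nilpotent. These ideals are pairwise comaximal, and they commute by braided commutativity. For large $r$, the Chinese remainder theorem gives an isomorphism of YD algebras

$$\mathcal B(K)\cong\prod_{(E,p)}\tilde E_p,\qquad \tilde E_p=\mathcal B(K)/\mathfrak m_p^{\,r}.$$

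The unit $\gamma_p\in\mathcal B(K)$ of the factor $\tilde E_p$ is invariant and coinvariant.

The map $\tilde E_p\to E$ has nilpotent kernel, and it is surjective on coinvariants because $K$ is cosemisimple. Coinvariants are central. Hence each coinvariant idempotent $q\in E$ has a unique coinvariant idempotent lift $\tilde q\in\tilde E_p$. In particular, $\tilde p=e\gamma_p$.

### Step 2. Lifting the decomposition to $H$

Let $\iota:\mathcal B(K)\to\mathcal B(H)$ be the $K$-module algebra map with $e\mapsto e$. By Lemma 2(2), $\gamma=\iota(\gamma_p)$ is a central idempotent. It is $K$-invariant. We show that it is $H$-invariant, using the idea of comparing convolution idempotents from [FHN] and [AAB].

The maps $h\mapsto h\triangleright\gamma$ and $h\mapsto\varepsilon(h)\gamma$ are commuting idempotents of the convolution algebra $\mathrm{Hom}_k(H,\mathcal B(H))$. Their difference $u$ satisfies $u^3=u$ and vanishes on the coradical. So $u=u^{2j+1}$ vanishes on the term $H_{2j}$ of the coradical filtration for every $j$. Hence $u=0$.

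Put $\hat E_p=\mathcal B(H)\iota(\gamma_p)$. Then $\mathcal B(H)=\prod\hat E_p$ as $H$-module algebras, and Lemma 1 gives

$$H_{par}\cong\prod_{(E,p)\in\mathcal P(K)}\tilde p\,(\hat E_p\#H)\,\tilde p.\tag{5}$$

Here $\iota$ is omitted from the notation, and the pair $(k,0)$ contributes nothing.

### Step 3. Independence of $p$

Let $(E,p)$ and $(E,q)$ be two pairs with the same $E$. The map $\phi_{\tilde q}:\mathcal B(K)\to\tilde E_p$ lifts $\phi_q$. It therefore sends $\mathfrak m_q$ into $\mathfrak m_p/\mathfrak m_p^r$ and kills $\mathfrak m_q^r$. We obtain a YD algebra map $\tilde E_q\to\tilde E_p$ lying over $\mathrm{id}_E$, and by symmetry one in the other direction.

By uniqueness of lifts, the two composites fix the generators $\tilde p\in\tilde E_p$ and $\tilde q\in\tilde E_q$. So both composites are identities, and $\tilde E_p\cong\tilde E_q$ over $E$.

Call a $K$-module algebra map from $\tilde E_p$ to an $H$-module algebra $B$ *central* if it sends coinvariants into the centre of $B$. The map $\iota:\tilde E_p\to\hat E_p$ is central. We claim that every central map $\psi$ factors through it by a unique $H$-module algebra map.

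Indeed, the central idempotent $\psi(\tilde p)$ defines an $H$-module algebra map $\Psi:\mathcal B(H)\to B$. The composite $\Psi\iota$ agrees with $\mathcal B(K)\to\tilde E_p\xrightarrow{\psi}B$ on $e$, hence everywhere. So $\Psi\iota(\gamma_p)=1$, and $\Psi$ factors through $\hat E_p$. The factorization is unique because $\tilde p$ generates $\hat E_p$ as an $H$-module algebra.

This universal property does not involve $p$. Hence the map $\tilde E_p\to\hat E_p$ is independent of $p$ up to isomorphism. We write it as $\tilde E\to\hat E$.

### Step 4. A rank formula

We claim that for every coinvariant idempotent $q\in E$ and every finite-dimensional $\tilde E\#K$-module $M$,

$$\dim\tilde qM=\frac{\dim qE}{\dim E}\,\dim M.\tag{6}$$

Give $Y=K\otimes M$ the standard YD structure

$$h\triangleright(c\otimes m)=h_1cS(h_3)\otimes h_2m,\qquad \delta(c\otimes m)=c_1\otimes c_2\otimes m,$$

and let $\tilde E$ act by $a(c\otimes m)=a_{-1}c\otimes a_0m$. This action is clearly colinear. It is $K$-linear because, by the YD condition,

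$$(h_1\triangleright a)\big(h_2\triangleright(c\otimes m)\big)=h_1a_{-1}cS(h_4)\otimes(h_2\triangleright a_0)h_3m=h\triangleright(a_{-1}c\otimes a_0m).$$

Thus $Y$ is an $\tilde E\#D$-module.

Let $\mathfrak n$ be the nilpotent kernel of $\tilde E\to E$. The algebra $E$ is $D$-simple, so by (F3b) a multiple of each layer $\mathfrak n^iY/\mathfrak n^{i+1}Y$ is free over $E$. Hence (6) holds for each layer, and so for $Y$. Since $\tilde q$ is coinvariant, $\tilde qY=K\otimes\tilde qM$. This proves (6).

### Step 5. The matrix form

Put $Q_0=\tilde E\#K$ and $Q=\hat E\#H$. Define $n(q)$ for every coinvariant idempotent $q$ by the formula in Theorem A. These integers have greatest common divisor 1.

Let $M$ be a simple $Q_0$-module, with projective cover $\Pi(M)$. By (6), the multiplicity of $\Pi(M)$ in $Q_0\tilde q$ is

$$\frac{\dim\tilde qM}{\dim\mathrm{End}_{Q_0}M}=n(q)\,\mu_M,\qquad\text{where }\ \mu_M=\frac{\dim M}{n(1)\dim\mathrm{End}_{Q_0}M}.$$

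This is an integer for every $q$, so $\mu_M$ is an integer. With $N=\bigoplus_M\Pi(M)^{\oplus\mu_M}$, we get $Q_0\tilde q\cong N^{\oplus n(q)}$ for all $q$.

Induce along $Q_0\to Q$ and take endomorphism rings:

$$\tilde qQ\tilde q\cong\mathrm{Mat}_{n(q)}(C_E),\qquad C_E:=\mathrm{End}_Q(Q\otimes_{Q_0}N)^{op}.$$

Substituting into (5) gives the decomposition.

If there is a Hopf projection $H\to K$, then $E$ is an $H$-module algebra, and Step 3 gives a surjection $\hat E\to E$. Hence $Q\cong\mathrm{Mat}_{n(1)}(C_E)$ is nonzero, and so is $C_E$.

### Step 6. The pointed case

Let $K=kG$. Then $\mathcal B(K)$ is freely generated by the commuting idempotents $e_g=g\triangleright e$, and its coaction is trivial. It has a basis of orthogonal idempotents

$$P_X=\prod_{g\in X}e_g\prod_{g\notin X}(1-e_g)\qquad(X\subseteq G),$$

and $g\triangleright P_X=P_{gX}$.

So $\mathcal P(kG)$ is the set of $G$-orbits of nonempty subsets $X$, and $\tilde E=E\cong k^{G/G_X}$. The idempotent $p$ is the sum of the $P_Y$ over the translates $Y$ of $X$ that contain $1$. There are $|X|/|G_X|$ such translates, so $n(p)=|X|/|G_X|$.

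Taking $X$ to be a subgroup $L$ gives $p=P_L$ and $C_{k^{G/L}}\cong H_{par}P_L$. This recovers (1), in every characteristic. ∎

## 6. The blocks in the pointed case

Let $G$ be a finite group and $V=\bigoplus_gV_g$ a YD module over $kG$. Let $F=T(V)\#kG$, with $\Delta v=v\otimes1+g\otimes v$ for $v\in V_g$. Let $H=F/I$, where $I$ is a Hopf ideal with $I\cap kG=0$. Every Hopf algebra generated by a finite group of grouplikes and by skew-primitives has this form. We write $\mathrm{ad}_f(u)=f_1uS(f_2)$.

Fix a subgroup $L\le G$, and put

$$V'=\bigoplus_{g\in L}V_g,\qquad V''=\bigoplus_{g\notin L}V_g,\qquad F_L=T(V')\#kL.$$

Let $U$ be the algebra generated by $F_L$ and symbols $t_v,s_v$, linear in $v\in V''$, subject to

$$lt_vl^{-1}=t_{lvl^{-1}},\qquad ls_vl^{-1}=s_{lvl^{-1}},\qquad [\mathrm{ad}_f(t_v),s_w]=0$$

for $l\in L$, $f\in F_L$ and $v,w\in V''$.

The right $U$-module $W=kG\otimes_{kL}U$ is free of rank $[G:L]$. Let $G$ act on it by left multiplication. For $v\in V_g$ and $h\in G$, set

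$$v(1\otimes u)=\begin{cases}1\otimes vu,& g\in L,\\ 1\otimes t_vu-g\otimes s_vu,& g\notin L,\end{cases}\qquad v(h\otimes u)=h\big((h^{-1}vh)(1\otimes u)\big).$$

The first two relations of $U$ make this well defined. We obtain an algebra map $\Phi:F\to\mathrm{End}_U(W)\cong\mathrm{Mat}_{[G:L]}(U)$.

**Theorem C.** *The block $H_{par}P_L$ is isomorphic to the quotient $\bar U$ of $U$ by the ideal generated by the entries of the matrices $\Phi(r)$, where $r$ runs over any set of generators of the ideal $I$.*

*Proof.* Put $E=k^{G/L}$, $Q=\hat E\#H$ and $P=P_L$. The block is $C=PQP$. Since $P_{hL}=hPh^{-1}$, we have

$$QP=\bigoplus_{hL\in G/L}hC\cong kG\otimes_{kL}C.$$

*A surjection $\bar U\to C$.* For $v\in V_g$ and $b\in\hat E$, we have in $Q$

$$vb=(v\triangleright b)+(g\triangleright b)v.\tag{7}$$

If $g\in L$, applying $v$ to $P=P^2$ gives $(1-2P)(v\triangleright P)=0$. As $(1-2P)^2=1$, we get $v\triangleright P=0$. So $F_L$ commutes with $P$, and it maps to $C$ by $f\mapsto fP$.

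If $g\notin L$, put $t_v=PvP$ and $s_v=-Pg^{-1}vP$. From (7) and $PP_{gL}=0$ we get

$$t_v=P(v\triangleright P)\in P\hat E,\qquad vP=t_v-gs_v.$$

Multiplying (7) by $Pg^{-1}$ on the left and by $P$ on the right shows that $s_v$ commutes with $P\hat E$. This algebra contains each $\mathrm{ad}_f(t_v)=f\triangleright t_v$ with $f\in F_L$. The conjugation relations are clear.

We obtain an algebra map $\alpha:U\to C$ such that $W\otimes_UC\cong QP$ as $F$-modules. The ideal $I$ kills $QP$, so $\alpha$ factors through $\bar U$.

The subspace $\sum_{h\in G}h\,\alpha(U)$ of $QP$ contains $P$. It is stable under left multiplication by $H$ and by $P$, which together generate $Q$. So it equals $QP$, and $\alpha$ is onto.

*A left inverse.* The module $\bar W=kG\otimes_{kL}\bar U$ is an $(H,\bar U)$-bimodule. It is the direct sum of the pieces $\bar W_{hL}=h\otimes\bar U$, and $v\in V_g$ maps $\bar W_c$ into $\bar W_c+\bar W_{gc}$.

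Let $A\subseteq\bar U$ be the subalgebra generated by all $\mathrm{ad}_f(t_v)$. It is stable under $\mathrm{ad}\,F_L$ and commutes with every $s_w$. For $a\in A$, let $a^\circ$ act as left multiplication by $a$ on $\bar W_L$ and as zero on the other pieces. Then $B=\bigoplus_{hL}hA^\circ h^{-1}$ is a subalgebra of $\mathrm{End}_{\bar U}(\bar W)$.

For $v\in V_g$ we have $\mathrm{ad}_v(a^\circ)=va^\circ-ga^\circ g^{-1}v$. Evaluating on each piece gives

$$\mathrm{ad}_v(a^\circ)=\begin{cases}(\mathrm{ad}_va)^\circ,&g\in L,\\ (t_va)^\circ-g\,(a\,t_{g^{-1}vg})^\circ g^{-1},&g\notin L.\end{cases}$$

In the second case, the component from $\bar W_L$ to $\bar W_{gL}$ is $as_v-s_va=0$.

So $B$ is an $H$-module algebra, and it contains $E$ centrally as the span of the projections onto the pieces. The universal property of Step 3 gives a map $\hat E\to B$. Hence we get an algebra map $Q\to\mathrm{End}_{\bar U}(\bar W)$ with $P\mapsto1^\circ$.

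On corners this is a map $\beta:C\to\bar U$. It sends $fP$, $PvP$ and $-Pg^{-1}vP$ to $f$, $t_v$ and $s_v$ respectively. Thus $\beta\alpha=\mathrm{id}_{\bar U}$. ∎

We apply this to the rank one Hopf algebras of [KR]. Let $a\in G$ be central and let $\chi$ be a character of $G$ such that $\chi(a)$ has order $n\ge2$. Let $\kappa\in k$, with $\kappa=0$ unless $\chi^n=1$. Let $H$ be generated by $G$ and $x$, with

$$xh=\chi(h)hx\ \ (h\in G),\qquad x^n=\kappa(a^n-1),\qquad\Delta x=x\otimes1+a\otimes x.$$

**Corollary 6.** *If $a\in L$, then $H_{par}P_L$ is isomorphic to the Hopf subalgebra generated by $L$ and $x$. If $a\notin L$, put $U=k[t,s]\#kL$, where $tl=\chi(l)lt$ and $sl=\chi(l)ls$. Then*

$$H_{par}P_L\cong\begin{cases}U/\big(t^n+\kappa-a^n(s^n+\kappa)\big),& a^n\in L,\\ U/\big(t^n+\kappa,\ s^n+\kappa\big),& a^n\notin L.\end{cases}$$

*Proof.* The ideal $I$ is generated by $r=x^n-\kappa(a^n-1)$. Conjugation by $G$ rescales $r$, so only the column $r(1\otimes1)$ matters. If $a\in L$, this gives $F_L/(r)$.

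If $a\notin L$, then $x$ acts as $X_1+X_2$, where

$$X_1(h\otimes u)=\chi(h)\,h\otimes tu,\qquad X_2(h\otimes u)=-\chi(h)\,ha\otimes su.$$

Since $X_1X_2=\chi(a)X_2X_1$, the quantum binomial theorem gives $x^n=X_1^n+X_2^n$. Using $\chi(a)^{n(n-1)/2}=(-1)^{n-1}$, we obtain

$$r(1\otimes1)=1\otimes(t^n+\kappa)-a^n\otimes(s^n+\kappa).$$

Its entries are the stated relations. ∎

For $G=C_4$ and $n=2$, this reproduces both 8-dimensional examples of [AAB]. For the Taft algebra of dimension $\ell^2$, with $\ell$ prime, it gives

$$H_{par}\cong H\times\prod_{m=1}^{\ell-1}\mathrm{Mat}_m\big(k[t,s]/(t^\ell-s^\ell)\big)^{\frac1\ell\binom{\ell}{m}}.$$

## 7. Function algebras and two counterexamples

Let $k$ be algebraically closed, $\Gamma$ a finite group and $H=k^\Gamma$. Then $H$-module algebras are $\Gamma$-graded algebras.

**Corollary 7.** *In characteristic zero,*

$$(k^\Gamma)_{par}\cong\prod_{(k^\psi\Sigma,\,p)}\mathrm{Mat}_{\dim (p\,k^\psi\Sigma)}(k)^{[\Gamma:\Sigma]}.$$

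*Here $k^\psi\Sigma$ is a twisted group algebra of a subgroup $\Sigma\le\Gamma$, and $p$ is a nonzero central idempotent whose support generates $\Sigma$. The pairs are taken up to graded isomorphism.*

*Proof.* By Proposition 5 and (F3a), $\mathcal B$ is the product of its graded-simple quotients. These correspond to the isomorphism classes of pairs $(B,p)$ in which $B$ is graded-simple and generated by the homogeneous components of the central idempotent $p$.

By Lemma 2(3), such a $B$ has no proper nonzero graded left ideal. So it is a finite-dimensional graded division algebra, that is, $B=k^\psi\Sigma$.

Every graded $B$-module is a direct sum of shifts of $B$, and there are $[\Gamma:\Sigma]$ non-isomorphic shifts. Hence $B\#H\cong\mathrm{End}_k(B)^{[\Gamma:\Sigma]}$. Now take the corner at $p$ and apply Lemma 1. ∎

**The completeness conjecture of [BHSV] is false.** The second conjecture in the introduction of [BHSV] says that every finite-dimensional simple partial comodule arises from their construction with subcentral idempotents. Partial $k\Gamma$-comodules are the same as partial $k^\Gamma$-modules. For $k\Gamma$, the construction yields the spaces $g\,k\Sigma f$, where $f$ is a central idempotent of the *untwisted* group algebra $k\Sigma$ whose support generates $\Sigma$.

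Take $k=\mathbb C$ and $\Gamma=A_4$. None of these spaces has dimension 4. Indeed, $kA_4\cong k^3\times\mathrm{Mat}_3(k)$ has no ideal of dimension 4. For $|\Sigma|=4$ one would need $f=1$, whose support does not generate $\Sigma$. All other subgroups are too small.

On the other hand, let $\zeta$ be the central involution of $SL_2(\mathbb F_3)$, and put $k^\psi A_4=k[SL_2(\mathbb F_3)]/(1+\zeta)$. Let $p$ be the central idempotent of a 2-dimensional irreducible representation. Its character is nonzero on elements of order 3, so the support of $p$ generates $A_4$. Corollary 7 gives a simple partial module of dimension 4.

**Conjecture 2.8 of [ABV2] is false in characteristic 2.** Let $\operatorname{char}k=2$ and $H=k^{A_5}$, which is semisimple. Grade $B=k[SL_2(\mathbb F_5)]$ by $A_5=SL_2(\mathbb F_5)/\{1,\zeta\}$, where $\zeta$ is the central involution. Like $kA_5$, the algebra $B$ has two blocks. Let $p\ne0,1$ be a block idempotent.

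By Osima's theorem, $p$ is supported on elements of odd order. Each coset $\{g,\zeta g\}$ contains at most one such element. So the homogeneous components of $p$ generate the group algebra of the subgroup generated by its support. This subgroup is normal and contains a nontrivial element of odd order, so it is $SL_2(\mathbb F_5)$.

Thus $\phi_p:\mathcal B\to B$ is onto, and $H_{par}$ maps onto $p(B\#H)p$. The element $1+\zeta$ is central in $B$, is $H$-invariant, and has square zero. Also $(1+\zeta)p\ne0$, because $p$ and $\zeta p$ have disjoint supports. So $p(B\#H)p$ has a nonzero central nilpotent element, and $H_{par}$ is not semisimple. In particular, cosemisimplicity cannot be dropped from Theorem B(4).
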